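\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title[Special termination and Zariski decompositions]{Special termination, Zariski decompositions and minimal models for lc generalised pairs with arbitrary nef part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\Bm}{\mathbf B_-}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\lfloor{#1}\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
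\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the minimal model program (MMP) for lc generalised pairs $(X,B+M)$ with an arbitrary nef part. Hu proved a special termination for $P$-trivial MMPs with scaling when $K_X+B+M-P$ is a $\Q$-divisor. We extend it to arbitrary MMPs, under a numerical condition which allows real coefficients and covers both his case and the NQC case. Some condition is needed: we show that special termination fails on a smooth projective plt threefold.

Suppose next that $X$ is projective and that $K_X+B+M$ birationally has a Nakayama--Zariski decomposition with nef positive part. We prove in every dimension that a minimal model exists if $K_X+B+M\equiv D\geq0$, or if the nef part is log effective. The first case was known for klt pairs and for threefolds, and the second under a termination conjecture. From dimension four on, it is not enough that the nef part be big.
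\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed, uncountable and of characteristic zero. Varieties are quasi-projective, and divisors have real coefficients unless we say otherwise.

A generalised pair, or g-pair, in the sense of \cite{BZ} is called NQC if its nef part is a non-negative combination of nef Cartier divisors on some birational model. The MMP for such pairs is close to the usual one. Special termination (see \cite{Fuj}) was extended to them in \cite{HL,LMT}, and the existence of their minimal models was reduced to the case of smooth varieties in \cite{TX}. The recent preprint \cite{OAI} constructs minimal models when the boundary and the nef part are rational; see also \cite{HW} for K\"ahler klt pairs.

These results do not cover an arbitrary nef part, for which even numerical nonvanishing is false \cite{HanLiu}. An inductive method in this generality was introduced by Hu \cite{Hu}. It uses \emph{$P$-trivial} MMPs, in which a fixed divisor $P$ has degree zero on every contracted ray. We improve his special termination and its applications, and we give examples which mark their limits. Our proofs do not use \cite{OAI} or \cite{HW}.

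\medskip
\noindent\textbf{Special termination.}
Hu's main result \cite[Theorem 1.4]{Hu} concerns a $P$-trivial MMP with scaling, where $P$ is nef and $K_X+B+M-P$ is a $\Q$-divisor. The next theorem needs neither scaling nor the nefness of $P$, and rationality is only one of three sufficient conditions.

\begin{thm}[see Theorem \ref{thm-sp}]\label{main-sp}
Let $(X/Z,B+M)$ be a $\Q$-factorial dlt g-pair, let $X=X^0\bir X^1\bir\cdots$ be an MMP$/Z$ on $K_X+B+M$, and let $S$ be an lc centre at whose generic point every step is an isomorphism. Let $\phi\colon X'\to X$ be a log resolution with nef part $M'$ which is an isomorphism over the generic point of $S$, and let $S'$ be the transform of $S$.

Let $P$ be any divisor for which the MMP is $P$-trivial, for instance $P=0$, and put
$$
G=\phi^*(K_X+B+M-P)\qquad\text{or}\qquad G=M'-\phi^*P.
$$
Assume one of the following:
\begin{enumerate}
\item $G$ is numerically equivalent$/Z$ to a $\Q$-divisor;
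\item $G\equiv H+D/Z$, where $H$ is NQC$/Z$, $D\geq0$ and $S'\not\subseteq\Supp D$;
\item $Z$ is a point and $G\equiv\sum r_jG_j$, where $r_j>0$ and the $G_j$ are Cartier divisors whose diminished base loci $\Bm(G_j)$ do not contain $S'$.
\end{enumerate}
Suppose that the steps are isomorphisms near $\rddown{B_{S^i}}$ for $i\gg0$. Then for $i\gg0$ the maps $S^i\bir S^{i+1}$ are isomorphisms in codimension one preserving the boundaries, and they lift to a $P|_S$-trivial MMP on small $\Q$-factorialisations.
\end{thm}

Case (1) contains Hu's theorem, and case (2) with $G=M'$ contains the NQC case. Case (2) also applies to every MMP as soon as $K_X+B+M$ or $M'$ is numerically equivalent to an effective divisor which does not contain the lc centre.

One would like to drop (1)--(3) altogether. Hu leaves open whether the coefficients produced by adjunction satisfy the DCC, which would be enough for this. They do not, and special termination fails already in dimension three.

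\begin{thm}[=Theorem \ref{thm-counter}]\label{main-counter}
There are a smooth projective threefold $X$, an snc $\Q$-boundary $B$ with $S=\rddown B$ irreducible, and a nef divisor $M$ on $X$ with the following properties.
\begin{enumerate}
\item $K_X+B+M=P+N$, where $P$ is nef and $N=N_\sigma(K_X+B+M)$ is a $\Q$-divisor.
\item In every MMP on $K_X+B+M$ with scaling of an ample divisor, $S$ is not contracted, infinitely many steps are not isomorphisms near $S^i$, and the coefficients of the divisors $B_{S^i}$ do not satisfy the DCC.
\end{enumerate}
\end{thm}

So neither rationality nor $P$-triviality can simply be omitted from \cite[Theorem 1.4]{Hu}. In dimension four, special termination can fail even when $K_X+B+M$ and $M$ are both big (Remark \ref{rem-big}).

\medskip
\noindent\textbf{Zariski decompositions.}
We say that $K_X+B+M$ \emph{birationally has a Zariski decomposition} if it is pseudo-effective and its pull-back to some resolution has nef positive part $P_\sigma$. This holds whenever there is a minimal model. The converse is a theorem of Birkar and Hu for usual pairs \cite{BH}, and is \cite[Conjecture 1.1]{Hu} for g-pairs. Assuming that $K_X+B+M$ or $M$ is numerically effective, Hu proved it for klt g-pairs and for lc threefolds \cite[Theorems 1.3 and 1.6]{Hu}. We decide both alternatives for lc g-pairs of any dimension.

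By analogy with NQC, call an $\R$-Cartier divisor \emph{PQC} if its pull-back to some resolution is numerically a non-negative combination of pseudo-effective Cartier divisors. Numerically effective divisors, NQC divisors and pseudo-effective $\Q$-divisors are PQC.

\begin{thm}[=Theorem \ref{thm-eff}]\label{main-eff}
Let $(X,B+M)$ be a projective lc g-pair such that $K_X+B+M$ birationally has a Zariski decomposition. If $K_X+B+M\equiv D\geq0$, or more generally if $K_X+B+M$ is PQC, then $(X,B+M)$ has a minimal model.
\end{thm}

The alternative concerning $M$ does not extend beyond threefolds.

\begin{thm}[=Theorem \ref{thm-bigM}]\label{main-bigM}
In each dimension $d\geq4$ there is a projective log smooth lc g-pair with big nef part, whose log canonical divisor has a Zariski decomposition, and which has no minimal model.
\end{thm}

It does extend if we also look at the lc centres. Let $K_{X'}+B'+M'$ be the pull-back of $K_X+B+M$ to a log resolution. As in \cite{Hu}, the \emph{strata} are $X'$ and the lc centres of $(X',B')$, and $M'$ is \emph{log effective} if it is numerically effective on every stratum.

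\begin{thm}[=Theorem \ref{thm-logeff}]\label{main-logeff}
Let $(X,B+M)$ be a projective lc g-pair such that $K_X+B+M$ birationally has a Zariski decomposition. If $M'$ is log effective, or more generally PQC on every stratum, then $(X,B+M)$ has a minimal model.
\end{thm}

For log effective $M'$, Hu obtains a weak minimal model \cite[Theorem 1.8]{Hu}, and a minimal model if a termination conjecture holds in lower dimensions \cite[Theorem 4.29]{Hu}. Theorem \ref{main-logeff} removes that assumption. Since a log abundant nef part is log effective, it also extends \cite[Theorem 1.7]{Hu} from dimension four to all dimensions.

The proof of Theorem \ref{main-eff} uses no induction on lc centres. Write the Zariski decomposition as $P+N$. It suffices to contract $N$ by \emph{some} $P$-trivial map, which is allowed to contract other divisors too. We may therefore lower some coefficients of $\rddown B$, provided that pseudo-effectivity is kept. This leaves enough room to run a $P$-trivial MMP.

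\medskip
\noindent\textbf{What remains open.}
We do not know whether the condition $S'\not\subseteq\Supp D$ in Theorem \ref{main-sp}(2) can be dropped when $S$ is a divisor. We also bypass Hu's termination conjecture \cite[Conjecture 4.23]{Hu} and do not prove it.

\section{Preliminaries}

\noindent\textbf{Generalised pairs.}
We follow the conventions of \cite[Section 2]{Hu}. Thus $a(E,X,B+M)$ is the log discrepancy, and the nef part descends to every log resolution.

A \emph{minimal model} of an lc g-pair $(X,B+M)$ is a birational $\Q$-factorial lc g-pair $(Y,B_Y+M_Y)$ with the same nef part such that:
\begin{itemize}
\item $B_Y$ is the transform of $B$ plus the reduced exceptional divisor of $Y\bir X$;
\item $K_Y+B_Y+M_Y$ is nef;
\item the log discrepancy of each divisor contracted by $X\bir Y$ increases strictly.
\end{itemize}
On a common resolution, the pull-back of $K_X+B+M$ is then the pull-back of $K_Y+B_Y+M_Y$ plus an effective exceptional$/Y$ divisor, by the negativity lemma.

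For a log resolution $f\colon W\to X$ and $B_W=f_*^{-1}B+\Exc(f)$, we call $(W,B_W+M_W)$ a \emph{log smooth model}. Its log canonical divisor is $f^*(K_X+B+M)$ plus an effective exceptional divisor. By definition, its minimal models are minimal models of $(X,B+M)$.

\medskip
\noindent\textbf{Adjunction.}
We refer to \cite[Section 4]{BZ}, \cite{Fuj}, \cite{HL} and \cite[Section 4.2]{Kol}. Let $S$ be an lc centre of a $\Q$-factorial dlt g-pair $(X/Z,B+M)$. Then $(X,B)$ is dlt, $S$ is normal, and $(K_X+B)|_S=K_S+\Diff_S(B)$. The different is effective, and its coefficients lie in a DCC set which depends only on the coefficients of $B$.

Let $q\colon W\to X$ be a log resolution which is an isomorphism over the generic point of $S$, and let $S_W$ be the transform of $S$. Then $(K_X+B+M)|_S=K_S+B_S+M_S$ for a dlt g-pair with nef part $M_W|_{S_W}$, and
\begin{equation}\label{eq-adj}
B_S=\Diff_S(B)+q_*\big((q^*M-M_W)|_{S_W}\big).
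\end{equation}
The last term is effective by the negativity lemma. The divisor $\rddown{B_S}$ is the restriction of the sum of the components of $\rddown B$ which do not contain $S$. For a prime divisor $E$ over $S$, the symbol $\mult_E$ applied to an $\R$-Cartier divisor means the coefficient of $E$ in its pull-back.

\begin{lem}\label{lem-mono}
Let $X\to V\leftarrow X^+$ be a flip or a divisorial contraction for $L=K_X+B+M$. Let $p\colon W\to X$ and $q\colon W\to X^+$ be a common log resolution. Then $D=p^*L-q^*L^+$ is effective, and its support is the inverse image of the locus in $V$ over which $X\to V$ or $X^+\to V$ is not an isomorphism.

Suppose that all these maps are isomorphisms at the generic point of $S$. Then for every prime divisor $E$ over $S$,
$$
a(E,S^+,B_{S^+}+M_{S^+})-a(E,S,B_S+M_S)=\mult_E(D|_{S_W})\geq0.
$$
Equality holds if and only if both morphisms to $V$ are isomorphisms over the generic point of the image of $E$.
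\end{lem}
\begin{proof}
The divisor $D$ is exceptional and anti-nef over $V$. By \cite[Lemma 3.39]{KM}, it is effective and its support is a union of fibres. It vanishes where both morphisms are isomorphisms. It is negative on any curve of $W$ which maps onto a contracted curve of $X$ or $X^+$. This proves the first part, and the second follows by adjunction.
\end{proof}

In particular, a step induces an isomorphism of g-pairs on an lc centre exactly when it is an isomorphism near that centre. So the assumption on $\rddown{B_{S^i}}$ in Theorem \ref{main-sp} is the usual inductive assumption of special termination.

\medskip
\noindent\textbf{Nakayama--Zariski decompositions.}
Let $D$ be a pseudo-effective divisor on a smooth projective variety $X$, and let $p\colon W\to X$ be a birational morphism from a smooth projective variety. We use the following facts from \cite[Chapters III and V]{Nak} and \cite{ELMNP}.
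\begin{itemize}
\item[(Z1)] $N_\sigma$ depends only on the numerical class, is homogeneous and subadditive, and vanishes on nef classes. We have $N_\sigma(D)\leq D$ if $D\geq0$. For $A$ ample, $N_\sigma(D+\epsilon A)$ increases to $N_\sigma(D)$ as $\epsilon\downarrow0$. The divisor $P_\sigma(D)=D-N_\sigma(D)$ and its restrictions to prime divisors are pseudo-effective.
\item[(Z2)] $p_*N_\sigma(p^*D)=N_\sigma(D)$, and $N_\sigma(p^*D)\geq p^*N_\sigma(D)$ with equality if $P_\sigma(D)$ is nef.
\item[(Z3)] If $q\colon W\to Y$ is birational, $Y$ is normal and projective, $D_Y$ is pseudo-effective and $\R$-Cartier, and $E\geq0$ is $q$-exceptional, then $N_\sigma(q^*D_Y+E)=N_\sigma(q^*D_Y)+E$.
\item[(Z4)] A prime divisor of $W$ occurs in $N_\sigma(p^*D)$ if and only if its image lies in $\Bm(D)$.
\end{itemize}
Pseudo-effectivity can be tested after pull-back by a surjective morphism of projective varieties \cite[II.5.6]{Nak}.

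\begin{lem}\label{lem-rigid}
Let $P$ be nef and $N=N_\sigma(P+N)$. Then $N_\sigma(aP+E)=E$ for all $a>0$ and all $E\geq0$ supported on $N$.
\end{lem}
\begin{proof}
For small $t>0$, write $P+N=t(aP+E)+(1-ta)P+(N-tE)$. By (Z1), $N\leq tN_\sigma(aP+E)+N-tE$. So $N_\sigma(aP+E)\geq E$, and the other inequality is clear.
\end{proof}

\noindent\textbf{Rational envelopes.}
The smallest rational affine subspace of $N^1(X)_\R$ containing a class $D$ has the form $D+U(D)$, where $U(D)$ is a rational linear subspace. By minimality, a rational linear map $h$ sends $U(D)$ into $U(h(D))$. In particular, a $D$-trivial curve is $\xi$-trivial for all $\xi\in U(D)$, and the same holds for a $D$-trivial MMP.

\begin{lem}\label{lem-pqc}
A divisor $D$ on a smooth projective variety is PQC if and only if $D+\xi$ is pseudo-effective for all small $\xi\in U(D)$.
\end{lem}
\begin{proof}
If $D$ is PQC, then by push-forward $D\equiv\sum r_jD_j$ on the variety itself, with $r_j>0$ and $D_j$ pseudo-effective and Cartier. The span of the $D_j$ contains $U(D)$, so $D+\xi$ is a positive combination of the $D_j$ for small $\xi$. Conversely, $D$ is a convex combination of rational points of $D+U(D)$ which are as close to $D$ as we like.
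\end{proof}

\noindent\textbf{Adjoint classes.}
Let $X$ be a projective $\Q$-factorial klt variety of dimension $n$. Let $\cA(X)\subset N^1(X)_\R$ be the closure of the set of classes $K_X+\Delta$ with $(X,\Delta)$ klt. This set is convex, is stable under adding nef classes, and contains $K_X+B$ for every lc pair $(X,B)$. We need three results on the MMP.
\begin{itemize}
\item[(M1)] If $H\in\cA(X)$ and $A$ is ample, then $H+A$ is the class of a klt pair with big boundary. So an MMP on $H+A$ with scaling of $A$ ends with a nef model or a Mori fibre space \cite[Corollary 1.4.2]{BCHM}. Its rays are $A$-positive, hence $H$-negative. In the first case, for $X$ smooth, (Z3) shows that it contracts exactly the components of $N_\sigma(H+A)$.
\item[(M2)] Let $\Gamma$ be a curve of least degree in an extremal ray. Then $H\cdot\Gamma\geq-2n$ for every $H\in\cA(X)$. This is the bound on lengths \cite[Theorem 3.8.1]{BCHM}, which passes to limits.
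\item[(M3)] Let $(W,B_W+M_W)$ be a log smooth lc g-pair and $W\to Y$ a projective birational morphism to a normal variety. If $K_W+B_W+M_W\equiv E/Y$ with $E\geq0$ exceptional$/Y$, then an MMP$/Y$ with ample scaling terminates and contracts $E$ (\cite[Lemma 3.1]{Hu}, cf.\ \cite[Theorem 3.4]{Bir}).
\end{itemize}

\section{Special termination for arbitrary g-pairs}

\subsection{Coefficients under adjunction}

The idea of controlling coefficients by Cartier indices is taken from \cite[Theorem 4.16]{Hu}. The next lemma does this in any codimension at once.

\begin{lem}\label{lem-index}
Let $S$ be an lc centre of a $\Q$-factorial dlt pair $(X,B)$, and let $E\subset S$ be a prime divisor with $\mult_E\Diff_S(B)\leq1-a$, where $a>0$. Put $l=\rddown{1/a}!$. Then $l\cdot\mult_E(D|_S)\in\Z$ for every integral Weil divisor $D$ on $X$ with $S\not\subseteq\Supp D$.
\end{lem}
\begin{proof}
Shrink $X$ around the generic point of $E$, and let $\pi\colon\widetilde X\to X$ be the index one cover of $D$ \cite[Definition 5.19]{KM}. Then $\pi^*D$ is Cartier. The cover is \'etale over the smooth locus, hence over the generic points of the lc centres. So $(\widetilde X,\pi^*B)$ is dlt by the proof of \cite[Proposition 5.20]{KM}.

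Choose an lc centre $\widetilde S$ mapping onto $S$ and a prime divisor $\widetilde E\subset\widetilde S$ mapping onto $E$, with ramification index $e$. Adjunction commutes with $\pi^*$, so the ramification formula gives
$$
1\geq1-\mult_{\widetilde E}\Diff_{\widetilde S}(\pi^*B)=e\big(1-\mult_E\Diff_S(B)\big)\geq ea.
$$
Thus $e$ divides $l$. Finally, $e\cdot\mult_E(D|_S)=\mult_{\widetilde E}(\pi^*D|_{\widetilde S})$ is an integer.
\end{proof}

The following proposition makes no assumption on the smaller lc centres.

\begin{prop}\label{prop-finite}
In the setting of Theorem \ref{main-sp}, assume one of (1)--(3). Let $E$ be a prime divisor over $S$, and let $I$ be the set of $i$ for which $E$ is a divisor on $S^i$. Then the set $\{\mult_EB_{S^i}\mid i\in I\}$ is finite.
\end{prop}
\begin{proof}
The numbers $a_i=a(E,S^i,B_{S^i}+M_{S^i})$ are non-decreasing by Lemma \ref{lem-mono}. It therefore suffices to show that the coefficients $1-a_i$, $i\in I$, satisfy the DCC. This is clear if all $a_i$ vanish. Otherwise, after removing finitely many indices from $I$, we have $a_i\geq a>0$ on $I$. By \eqref{eq-adj}, Lemma \ref{lem-index} applies to $E\subset S^i\subset X^i$ with the same $l$ for all $i\in I$.

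\emph{Step 1.} Fix $i\in I$. Take a common resolution $p\colon W\to X'$, $q\colon W\to X^i$ which is an isomorphism over the generic point of $S$. For a divisor $D$ on $X'$ put
$$
D^i=q_*p^*D,\qquad \delta_i(D)=\mult_E\big((q^*D^i-p^*D)|_{S_W}\big).
$$
The restriction makes sense because $q^*D^i-p^*D$ is $q$-exceptional. The function $\delta_i$ is linear. By the negativity lemma it is non-negative on nef$/Z$ divisors, so it depends only on the numerical class over $Z$.

If $S'\not\subseteq\Supp D$, then
\begin{equation}\label{eq-delta}
\delta_i(D)=\mult_E(D^i|_{S^i})-\mult_E(D|_{S'}).
\end{equation}
A Cartier divisor is linearly equivalent to one whose support does not contain $S'$. Hence Lemma \ref{lem-index} gives $\delta_i(D)\in\frac1l\Z$ for every Cartier divisor $D$.

\emph{Step 2.} We claim that $\delta_i(D)$ is bounded below, independently of $i$, if $D$ is a Cartier divisor of one of these three kinds:
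\begin{itemize}
\item $D$ is nef$/Z$;
\item $D\geq0$ and $S'\not\subseteq\Supp D$;
\item $Z$ is a point and $S'\not\subseteq\Bm(D)$.
\end{itemize}
The first kind was treated in Step 1. For the second, \eqref{eq-delta} gives $\delta_i(D)\geq-\mult_E(D|_{S'})$.

For the third, fix an ample Cartier divisor $A$. For rational $\epsilon\in(0,1]$, choose $0\leq D_\epsilon\sim_\Q D+\epsilon A$ not containing $S'$. On a fixed resolution of $S'$ containing $E$, the pull-backs of the $D_\epsilon$ have bounded degree. So $\mult_E(D_\epsilon|_{S'})\leq C$ for a constant $C$. By \eqref{eq-delta}, $\delta_i(D)+\epsilon\delta_i(A)\geq-C$. Letting $\epsilon\to0$ with $i$ fixed proves the claim.

\emph{Step 3.} Since the MMP is $P$-trivial, $\delta_i(\phi^*P)=0$. For the two choices of $G$, Lemma \ref{lem-mono} and \eqref{eq-adj} give respectively
$$
1-a_i=1-a_0+\delta_i(G),\qquad\quad 1-a_i=\mult_E\Diff_{S^i}(B^i)+\delta_i(G).
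$$
In both cases $\delta_i(G)\geq-1$. A finite sum of DCC sets is DCC, so it remains to show that the numbers $\delta_i(G)$ satisfy the DCC.

In case (1) they lie in a fixed discrete subgroup of $\Q$, by Step 1. In cases (2) and (3) we have $G\equiv\sum r_jG_j/Z$, where $r_j>0$ and each $G_j$ is of one of the kinds in Step 2. For each $j$, the numbers $\delta_i(G_j)$ lie in $\frac1l\Z$ and are bounded below. Hence the numbers $\sum r_j\delta_i(G_j)$ satisfy the DCC.
\end{proof}

\subsection{A special termination}

\begin{thm}\label{thm-sp}
Under the assumptions of Theorem \ref{main-sp}, the following hold after discarding finitely many steps.
\begin{enumerate}
\item[(a)] The map $X^i\bir X^{i+1}$ is an isomorphism at the generic point of every prime divisor of $S^i$ and of $S^{i+1}$. In particular, $S^i\bir S^{i+1}$ is an isomorphism in codimension one which preserves the boundary.
\item[(b)] These maps lift to a $P|_S$-trivial MMP on small $\Q$-factorialisations $\widetilde S^i$. If the given MMP is with scaling of $A$, in the usual sense or in that of \cite[Section 4.1]{Hu}, then the lifted one is with scaling of $A^i|_{\widetilde S^i}$.
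\end{enumerate}
\end{thm}
\begin{proof}
We use (1)--(3) only through the conclusion of Proposition \ref{prop-finite}. The rest of the argument follows \cite{Fuj} and \cite[Theorem 4.18]{Hu}. We may assume that all steps are flips and are isomorphisms near $\rddown{B_{S^i}}$. Write $a_i(E)=a(E,S^i,B_{S^i}+M_{S^i})$.

(a) Consider the pairs $(E,i)$ such that $E$ is a divisor on $S^{i+1}$ and $a_i(E)<a_{i+1}(E)$. For such a pair $a_0(E)<1$, and the centre of $E$ on $S^0$ is not contained in $\rddown{B_{S^0}}$. The g-pair on $S^0$ is klt outside $\rddown{B_{S^0}}$, so only finitely many $E$ occur \cite[Proposition 2.36]{KM}. For a given $E$, the coefficients $1-a_{i+1}(E)$ at the indices in question are distinct. By Proposition \ref{prop-finite}, there are finitely many pairs $(E,i)$.

So for $i\gg0$, Lemma \ref{lem-mono} shows that the step is an isomorphism at the generic point of each prime divisor of $S^{i+1}$. In particular $S^i\bir S^{i+1}$ extracts no divisor. Whenever it contracts one, the Picard number over $Z$ of a small $\Q$-factorialisation drops. This happens finitely often, which proves (a).

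(b) Let $T^i$ be the normalisation of the image of $S^i$ in the base of the flip. By (a), the morphisms $S^i\to T^i\leftarrow S^{i+1}$ are small. The log canonical divisor is anti-ample$/T^i$ on $S^i$ and ample$/T^i$ on $S^{i+1}$.

Suppose that $\widetilde S^i$ has been chosen. The divisor $\rddown{B_{S^i}}$ is $\Q$-Cartier and meets no curve contracted over $T^i$. So an MMP$/T^i$ for $(\widetilde S^i,B_{\widetilde S^i}+M_{\widetilde S^i})$ is the same as one for the klt g-pair obtained by subtracting $\frac12\rddown{B_{\widetilde S^i}}$. As $\widetilde S^i\to T^i$ is birational, such an MMP with ample scaling terminates \cite[Lemma 4.4]{BZ}. It consists of flips, and its last model $\widetilde S^{i+1}$ has a small morphism to the relative ample model $S^{i+1}$.

These flips are trivial for every divisor which is numerically trivial over $T^i$, in particular for the restriction of $P^i$. In the case of scaling, they are also trivial for the restriction of the nef divisor $K_{X^i}+B^i+M^i+\lambda_iA^i+\beta_iP^i$ which vanishes on the $i$-th ray. That restriction therefore stays nef. By (a), restriction to $S^i$ commutes with birational transform, and (b) follows.
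\end{proof}

\subsection{A counterexample in dimension three}

We first construct a plt Calabi--Yau surface pair with an irrational nef class of square zero. Such classes also appear in \cite{HanLiu} and \cite[Example 4.8]{Hu}. What we need in addition is a component of the boundary which is disjoint from all the others.

\begin{exa}\label{exa-surface}
Let $J$ be an elliptic curve, and choose points $a,p_1,p_2,p_3\in J$ which are linearly independent over $\Z$. Let $u\colon J\to\PP^1$ be the double cover given by $|(0)+(a)|$. Thus $u(x)=u(y)$ if and only if $x=y$ or $x+y=a$.

Since $2a\neq0$, the map $x\mapsto(u(x),u(-x))$ is injective. Its image has bidegree $(2,2)$ and arithmetic genus one, so the map embeds $J$ in $\PP^1\times\PP^1$. The exchange of the factors acts on $J$ by $-1$, and $J$ meets the diagonal in the four $2$-torsion points.

The quotient by the exchange is a double cover $\PP^1\times\PP^1\to\PP^2$ branched along a conic $R_0$. The image of $J$ is a smooth conic $C_0$ which meets $R_0$ in four distinct points. Let $T\to\PP^2$ be obtained by blowing up
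\begin{itemize}
\item the four points of $C_0\cap R_0$;
\item the four points where the resulting exceptional curves meet the transform of $R_0$;
\item the images of $p_1,p_2,p_3$ on $C_0$.
\end{itemize}
Let $C,R,e_1,\dots,e_4\subset T$ be the transforms of $C_0$, $R_0$ and the first four exceptional curves. Then
$$
C^2=-3,\qquad R^2=-4,\qquad e_j^2=-2,\qquad C\cdot e_j=1,
$$
and there are no other intersections among these six curves. The crepant pull-back of the boundary $C_0+\frac12R_0$ is
$$
\Delta=C+\tfrac12(R+e_1+\dots+e_4),\qquad\text{so that}\qquad K_T+\Delta\equiv0.
$$

Put $C'=C+\frac12\sum e_j$. The classes $C',R,e_1,\dots,e_4$ are orthogonal, and $C'^2=-1$. Since $\rho(T)=12$, their orthogonal complement $\Lambda\subset N^1(T)_\R$ has signature $(1,5)$. It contains uncountably many isotropic rays. We fix a class $Q\in\Lambda$ with $Q^2=0$ which has positive degree and spans an irrational ray.
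\end{exa}

\begin{lem}\label{lem-surface}
In Example \ref{exa-surface} the following hold.
\begin{enumerate}
\item $Q$ is nef, and the $Q$-trivial curves are exactly the components of $\Delta$.
\item $Q-tR$ is not pseudo-effective for any $t>0$.
\item For $A$ ample and $m>0$, the class $Q+\lambda(A-mR)$ is nef for all small $\lambda>0$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that a curve $\Gamma\not\subseteq\Supp\Delta$ with $\Gamma^2<0$ is a $(-1)$-curve. As $K_T\cdot\Gamma=-\Delta\cdot\Gamma\leq0$, the only other possibility is a $(-2)$-curve disjoint from $\Delta$.

Let $\widetilde T\to T$ be the double cover induced by $\PP^1\times\PP^1\to\PP^2$. It is branched along the smooth curve $R+\sum e_j$, so $\widetilde T$ is smooth. The inverse image of $C$ is a copy of $J$. A basis of $\Pic\widetilde T$ consists of the two rulings $h_1,h_2$ and the curves exceptional over $\PP^1\times\PP^1$.

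The involution preserves each exceptional curve over $C_0\cap R_0$, because its image in $T$ either lies in the branch curve or meets it transversally. It exchanges $h_1$ and $h_2$, and it exchanges the exceptional curves $f_i^\pm$ over $\pm p_i$. So the anti-invariant classes are generated by $h_1-h_2$ and the $f_i^+-f_i^-$. These restrict to $2a$ and $2p_i$ in $\Pic^0J=J$. Hence no non-zero anti-invariant class restricts trivially to $J$.

A $(-2)$-curve disjoint from $\Delta$ would split in $\widetilde T$ into two disjoint $(-2)$-curves missing $J$. Their difference would be an anti-invariant class of square $-4$ with trivial restriction. So there is no such curve.

(1) Let $\Gamma$ be a $(-1)$-curve, and put $r=\Gamma\cdot R$ and $x_j=\Gamma\cdot e_j$. Since $\Delta\cdot\Gamma=1$, we have $r\in\{0,1,2\}$ and $\Gamma\cdot C'=1-r/2$, and $r+\sum x_j$ is even. The orthogonal projection of $\Gamma$ to $\Lambda$ is the non-zero effective $\Q$-divisor
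$$
\Gamma'=\Gamma+\big(1-\tfrac r2\big)C'+\tfrac r4R+\sum\tfrac{x_j}2e_j,
\qquad\text{with}\qquad
\Gamma'^2=\tfrac12\Big(r(r-2)+\sum x_j^2\Big).
$$
If $r=1$, some $x_j$ is non-zero. Hence $\Gamma'^2\geq0$ in all cases.

By the Hodge index theorem and the irrationality of its ray, $Q$ is positive on every non-zero effective $\Q$-divisor of non-negative square. So $Q\cdot\Gamma=Q\cdot\Gamma'>0$, and $Q$ is also positive on all curves of non-negative square. This proves (1).

(2) Suppose that $Q-tR$ is pseudo-effective, with Zariski decomposition $P_0+N_0$. As $Q\cdot(Q-tR)=0$, we have $Q\cdot P_0=Q\cdot N_0=0$. Thus $P_0$ is proportional to $Q$, and $N_0$ is supported on $\Delta$. The class $tR+N_0\equiv Q-P_0$ then lies in $\Lambda^\perp\cap\Lambda=0$, which is absurd.

(3) For small $\lambda$ the class has positive degree, and its square $2\lambda Q\cdot A+O(\lambda^2)$ is positive. So it is positive on curves of non-negative square. It is positive on the components of $\Delta$, since $-R$ is non-negative on them. A $(-1)$-curve has $R\cdot\Gamma\leq2$, so only the finitely many $(-1)$-curves with $A\cdot\Gamma<2m$ remain. On these $Q$ is positive by (1).
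\end{proof}

\begin{exa}\label{exa-threefold}
Let $X\to T\times J$ be the blow-up of $R\times\{0\}$, with exceptional divisor $F'$. Let $F\simeq T$ be the transform of $T\times\{0\}$, and let $\Delta_X$ be the transform of $\Delta\times J$. Then $F+F'$ is a fibre of $X\to J$, and
$$
F|_F\equiv-R,\qquad K_X+\Delta_X\equiv\tfrac12F'.
$$
Put $B=\Delta_X+\frac34F$, and let $M$ be the pull-back of $Q$. The boundary $B$ is snc, and $S=\rddown B\simeq C\times J$ meets $F$ transversally along the curve $E=C\times\{0\}$. We have
$$
L:=K_X+B+M=P+N,\qquad N=\tfrac14F,\qquad P\equiv M+\tfrac12(F+F').
$$
The divisor $P$ is nef and $P|_F\equiv Q$. By (Z1), $P_\sigma(L)=P+tF$ for some $t\geq0$, and its restriction $Q-tR$ to $F$ is pseudo-effective. Lemma \ref{lem-surface}(2) gives $t=0$. Hence $N=N_\sigma(L)$.
\end{exa}

\begin{thm}\label{thm-counter}
The plt g-pair of Example \ref{exa-threefold} has the properties stated in Theorem \ref{main-counter}.
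\end{thm}
\begin{proof}
Property (1) was just shown. Consider an MMP on $L$ with scaling of an ample divisor $A$. Let $\lambda_j>0$ be the scaling number of the step $X^j\bir X^{j+1}$. By (M1), either the MMP ends with a nef model or $\lambda_j\to0$.

Fix a small $\lambda>0$, and let $p\colon W\to X$ resolve the finitely many steps with $\lambda_j>\lambda$. After these steps the transform of $L+\lambda A$ is nef. Let $D_j\geq0$ be the difference of the pull-backs of $L^j$ and $L^{j+1}$. The $j$-th step is $(L^j+\lambda_jA^j)$-trivial, so (Z3) gives
\begin{equation}\label{eq-sum}
N_\sigma\big(p^*(L+\lambda A)\big)=\sum_{\lambda_j>\lambda}\Big(1-\frac\lambda{\lambda_j}\Big)D_j.
\end{equation}

Let $m>0$. For small $\lambda$, the divisor $P+\lambda(A+mF)$ is nef: this is clear on curves outside $F$, and on $F$ it is Lemma \ref{lem-surface}(3). Let $s(\lambda)$ be the coefficient of $F$ in $N_\sigma(L+\lambda A)$, so that $s(\lambda)\to\frac14$ as $\lambda\to0$. By (Z1) and (Z2),
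\begin{equation}\label{eq-squeeze}
s(\lambda)\,p^*F\ \leq\ N_\sigma\big(p^*(L+\lambda A)\big)\ \leq\ \big(\tfrac14-m\lambda\big)p^*F
\end{equation}
for all $\lambda$ which are small enough in terms of $m$. In particular every $D_j$ is supported over $F$. By Lemma \ref{lem-mono}, every step is an isomorphism at the generic point of $S$.

Put $a_j=a(E,S^j,B_{S^j}+M_{S^j})$. Restrict \eqref{eq-sum} and \eqref{eq-squeeze} to $S_W$ and take the coefficient of $E$. By Lemma \ref{lem-mono},
$$
s(\lambda)\ \leq\ g(\lambda):=\sum_{\lambda_j>\lambda}\Big(1-\frac\lambda{\lambda_j}\Big)(a_{j+1}-a_j)\ \leq\ \tfrac14-m\lambda.
$$
Suppose that $a_{j+1}>a_j$ for only finitely many $j$. Then $g$ is affine near $0$. The inequalities force its limit at $0$ to be $\frac14$, and its slope to be at most $-m$ for every $m$. This is impossible. So $a_{j+1}>a_j$ for infinitely many $j$, and none of these steps is an isomorphism near $S^j$.

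Finally, suppose that the coefficients of the $B_{S^j}$ satisfy the DCC. Then the conclusion of Proposition \ref{prop-finite} holds by monotonicity. Since $\rddown{B_{S^j}}=0$, the proof of Theorem \ref{thm-sp}(a) applies. As the $S^j$ are normal projective surfaces, $S^j\bir S^{j+1}$ is an isomorphism of g-pairs for $j\gg0$. Then $a_j$ is eventually constant, a contradiction.
\end{proof}

\begin{rem}\label{rem-big}
As in \cite[Example 4.22]{Hu}, we can pass to a projective bundle. Let $H$ be very ample on $X$, and let $\pi\colon\widehat X=\PP(\mathcal O_X\oplus\mathcal O_X(H))\to X$. The tautological class $\zeta$ is nef and big, and it is trivial on a section $X_0\sim\zeta-\pi^*H$. The boundary $\widehat B=X_0+\pi^*B$ is snc, and
\begin{equation}\label{eq-bundle}
K_{\widehat X}+\widehat B+(\zeta+\pi^*M)\equiv\pi^*L.
\end{equation}

Take $2\zeta+\pi^*M$ as the nef part. It is big, and so is the log canonical divisor $\widehat L\equiv\zeta+\pi^*L$. We claim that special termination fails along the minimal lc centre $X_0\cap\pi^{-1}S\simeq S$, for every MMP with scaling of an ample divisor $\widehat A$.

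Choose $A$ ample on $X$ with $\widehat A-\pi^*A$ ample. Then $\zeta+\pi^*P+\lambda(\widehat A+m\pi^*F)$ is nef for small $\lambda$. So the upper bound in \eqref{eq-squeeze} holds with $\pi^*F$ in place of $F$. The positive part of $p^*(\widehat L+\lambda\widehat A)$ is nef, hence nef on the transform of $X_0$. By (Z1) and (Z2), the lower bound therefore holds after restriction to that transform, with $s(\lambda)$ computed from $L+\lambda\widehat A|_{X_0}$. These two bounds give the same inequalities for $g$, and the claim follows as before.
\end{rem}

\section{\texorpdfstring{$P$}{P}-trivial MMP and Zariski decompositions}

\subsection{MMP on \texorpdfstring{$H+\alpha P$}{H+aP}}

The first lemma is \cite[Lemma 3.8]{Hu}, which goes back to \cite[Theorem 3.2]{BH}, restated so that it applies to limits of klt classes.

\begin{lem}\label{lem-trivial}
Let $X$ be a smooth projective variety of dimension $n$ and let $P$ be nef. Suppose that $H+\xi\in\cA(X)$ for all small $\xi\in U(P)$. Then for $\alpha\gg0$, every MMP on $H+\alpha P$ is $P$-trivial, including a final contraction of fibre type.
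\end{lem}
\begin{proof}
Write $P\equiv\sum r_jP_j$, where $r_j>0$ and the $P_j$ are $\Q$-divisors with classes in $P+U(P)$. We choose them so close to $P$ that $H+P_j-P\in\cA(X)$. Let $mP_j$ be Cartier for all $j$. The set
$$
\Big\{\sum r_jx_j\ \Big|\ x_j\in\tfrac1m\Z,\ x_j\geq-2n\Big\}
$$
has a least positive element $\theta$. Let $\alpha\geq2n/\theta$.

Suppose that $X\bir Y$ consists of finitely many $P$-trivial steps of the MMP. These steps are $P_j$-trivial. So $P_Y$ is nef, and $mP_{j,Y}$ is Cartier by the contraction theorem. The steps are negative for $H$ and for $H+P_j-P$, hence for all nearby klt classes. Therefore $H_Y$ and $H_Y+P_{j,Y}-P_Y$ lie in $\cA(Y)$.

Let $\Gamma$ be a curve of least degree in the next ray. Then $H_Y\cdot\Gamma<0$, and (M2) gives
$$
P_{j,Y}\cdot\Gamma\geq-2n,\qquad \alpha P_Y\cdot\Gamma<-H_Y\cdot\Gamma\leq2n.
$$
So $P_Y\cdot\Gamma$ belongs to the set above and lies in $[0,\theta)$. Hence it is zero.
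\end{proof}

\begin{lem}\label{lem-lct}
Let $(X,\Delta)$ be a projective log smooth lc pair. Let $G$ be a pseudo-effective divisor such that $\Bm(G)$ contains no lc centre. Then $K_X+\Delta+cG\in\cA(X)$ for all small $c>0$.
\end{lem}
\begin{proof}
There are effective $\Q$-divisors $D_m$ which contain no lc centre and whose classes tend to $G$. Their degrees on $X$ and on the lc centres are bounded. So there is $\mu>0$ with $\mult_x(D_m|_V)\leq\mu$ for every $m$, every stratum $V$ and every $x\in V$. Choose $\delta\in(0,1)$ such that the coefficients of $\{\Delta\}$ are at most $1-\delta$, and let $c\leq\delta/\mu$.

Given $x\in X$, let $V$ be the smallest stratum through $x$. Near $x$, the boundary induced by $\Delta+cD_m$ on $V$ is
$$
(1-\delta)\,\frac{\{\Delta\}|_V}{1-\delta}+\delta\,\frac{cD_m|_V}\delta.
$$
This is a convex combination of an snc boundary and an effective divisor of multiplicity at most one, so it is lc at $x$. Repeated inversion of adjunction \cite{Kaw} shows that $(X,\Delta+cD_m)$ is lc at $x$. Thus $K_X+\Delta+cD_m\in\cA(X)$, and we let $m\to\infty$.
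\end{proof}

\subsection{Effective log canonical divisors}

\begin{prop}\label{prop-main}
Let $(X,B+M)$ be a projective log smooth lc g-pair with $L=K_X+B+M=P+N$, where $P$ is nef and $N=N_\sigma(L)$. Suppose that for some $b>0$ the class $P+bN+\xi$ is pseudo-effective for all small $\xi\in U(P)$. Then $(X,B+M)$ has a minimal model, and $P$ is PQC.
\end{prop}
\begin{proof}
Put $G=P+bN$. Choose $\xi_1,\dots,\xi_m\in U(P)$ with sum zero, whose convex hull is a neighbourhood of $0$ in $U(P)$, and such that each $G_j=G+\xi_j$ is pseudo-effective.

\emph{Step 1. We lower the boundary.}
Let $V$ be the union of those lc centres of $(X,B)$ which lie in some $\Bm(G_j)$. Take a log smooth model $\pi\colon(X',B'+M')\to X$ which is an isomorphism outside $V$, and for which $\pi^{-1}V$ is the support of a reduced divisor $\Sigma$. Then $\Sigma\leq\rddown{B'}$. By (Z2) and (Z3),
$$
L':=K_{X'}+B'+M'=P'+N',\qquad P'=\pi^*P,\qquad N'=N_\sigma(L')\geq\pi^*N.
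$$

By (Z4), every component of $\Sigma$ occurs in some $N_\sigma(\pi^*G_j)$. As $G$ is the average of the $G_j$, the class $\pi^*G-s\Sigma$ is pseudo-effective for small $s>0$. The class $L'-\frac1{1+b}\pi^*G$ is pseudo-effective too. So we can fix $s\in(0,1)$, smaller than every non-zero coefficient of $N'$, such that $L'-s\Sigma$ is pseudo-effective.

An lc centre of $(X',B'-s\Sigma)$ is not contained in $\Sigma$. Its image is therefore an lc centre which is not contained in $V$, and so it lies in no $\Bm(\pi^*G_j)$. Since $M'$ is nef, Lemma \ref{lem-lct} gives $c>0$ with $L'-s\Sigma+c\pi^*G_j\in\cA(X')$ for all $j$. Put
$$
H=L'-s\Sigma+c\pi^*G.
$$
Then $H$ is pseudo-effective. By convexity, $H+\xi\in\cA(X')$ for all small $\xi\in U(P')=\pi^*U(P)$.

\emph{Step 2. We contract $N'$.}
Fix $\alpha$ as in Lemma \ref{lem-trivial} for $H$ and $P'$. We have
$$
(H+\alpha P')+s\Sigma=(1+c+\alpha)P'+(N'+cb\,\pi^*N).
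$$
By Lemma \ref{lem-rigid}, the negative part of the right-hand side is $N'+cb\,\pi^*N$, however large $\alpha$ is. Subadditivity gives
$$
N_\sigma(H+\alpha P')\geq N'-s\Sigma.
$$
By the choice of $s$, every component of $N'$ occurs in $N_\sigma(H+\alpha P')$. Hence it occurs in $N_\sigma(H+\alpha P'+A)$ for a sufficiently small ample divisor $A$.

By (M1), an MMP on $H+\alpha P'+A$ with scaling of $A$ ends with a nef model $Y$ and contracts $N'$. Its steps are $(H+\alpha P')$-negative, so they are $P'$-trivial.

\emph{Step 3. We return to the original boundary.}
Take a log smooth model $p\colon(W,B_W+M_W)\to X'$ of $(X',B'+M')$ with a morphism $q\colon W\to Y$. It is also a log smooth model of $(X,B+M)$. By $P'$-triviality, $p^*P'=q^*P_Y$, where $P_Y$ is nef. The divisor $p^*N'$ and all $p$-exceptional divisors are $q$-exceptional. Therefore
$$
K_W+B_W+M_W=q^*P_Y+E
$$
with $E\geq0$ exceptional$/Y$. By (M3), an MMP$/Y$ contracts $E$. On its last model the log canonical divisor is the pull-back of $P_Y$, so it is nef. This is a minimal model of $(W,B_W+M_W)$, and hence of $(X,B+M)$.

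Finally, let $\xi\in U(P)$ be small. Since $N'$ is contracted, the push-forward of $\pi^*(G+\xi)$ to $Y$ is $P_Y+\xi_Y$, which is therefore pseudo-effective. The map $X'\bir Y$ is $\pi^*\xi$-trivial, so $p^*\pi^*(P+\xi)\equiv q^*(P_Y+\xi_Y)$. Thus $P+\xi$ is pseudo-effective, and $P$ is PQC by Lemma \ref{lem-pqc}.
\end{proof}

\begin{thm}\label{thm-eff}
Let $(X,B+M)$ be a projective lc g-pair. If $K_X+B+M$ is PQC and birationally has a Zariski decomposition, then $(X,B+M)$ has a minimal model.
\end{thm}
\begin{proof}
Pass to a sufficiently high log smooth model. By (Z2) and (Z3), we may assume that $L=K_X+B+M=P+N$ with $P$ nef and $N=N_\sigma(L)$. The divisor $L$ is still PQC, say $L\equiv\sum r_jL_j$ with $r_j>0$ and $L_j$ pseudo-effective and Cartier.

The $L_j$ and the components of $N$ span a rational subspace containing $P$, and hence containing $U(P)$. The class $P+2N=L+N$ is a combination of these generators with all coefficients positive. So the same is true of $P+2N+\xi$ for small $\xi\in U(P)$. Now apply Proposition \ref{prop-main} with $b=2$.
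\end{proof}

\subsection{Log effective nef parts}

We will show by induction that the positive part is PQC. The induction takes place in the following setting.
\begin{itemize}
\item[$(*)$] $X$ is smooth and projective, $B$ is a boundary, $N\geq0$ has no common component with $B$, and $B+N$ has snc support. The divisors $M$ and $P$ are nef, $L=K_X+B+M=P+N$, and $N=N_\sigma(L)$.
\end{itemize}
The discrepancy estimate in the next proof is adapted from \cite[Lemmas 4.34 and 4.35]{Hu}.

\begin{lem}\label{lem-restrict}
Assume $(*)$, and let $S$ be a component of $\rddown B$. Then $(*)$ holds for $S$, $B_S=(B-S)|_S$ and the restrictions of $N$, $M$ and $P$.
\end{lem}
\begin{proof}
Only the inequality $N_\sigma(L|_S)\geq N|_S$ needs proof, and we may assume $N\neq0$. Let $\delta$ be the least non-zero coefficient of $N$. The divisor $B_S-N|_S+(1+\delta)N_{\rm red}|_S$ has snc support and coefficients at most one. Hence
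\begin{equation}\label{eq-gap}
a(E,S,B_S)+\mult_E(N|_S)\geq1+\delta
\end{equation}
for every prime divisor $E$ over $S$ with $\mult_E(N|_S)>0$.

Let $\tau>0$ satisfy $(1-\tau)(1+\delta)>1$. Choose an ample divisor $A$ so small that $N_\sigma(L+A)\geq(1-\tau)N$. By (M1), an MMP for the dlt g-pair $(X,B+(M+A))$ ends with a nef model $Y$. On a common log resolution $p\colon W\to X$, $q\colon W\to Y$, facts (Z1)--(Z3) give
$$
p^*(L+A)=q^*(L_Y+A_Y)+D,\qquad (1-\tau)p^*N\leq D\leq p^*N.
$$
In particular $S$ is not contracted. Let $S_W$ and $S_Y$ be its transforms.

Let $E$ be a component of $D|_{S_W}$. Then $\mult_E(N|_S)>0$. By Lemma \ref{lem-mono} and \eqref{eq-gap}, the log discrepancy of $E$ for the g-pair induced on $S_Y$ is
$$
a(E,S,B_S)+\mult_E(D|_{S_W})\geq(1-\tau)(1+\delta)>1.
$$
The boundary on $S_Y$ is effective, so $E$ is exceptional$/S_Y$. By (Z3), $D|_{S_W}$ is the negative part of $p^*(L+A)|_{S_W}$. Pushing forward to $S$, we get
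$$
N_\sigma(L|_S)\geq N_\sigma((L+A)|_S)\geq(1-\tau)N|_S.
$$
Now let $\tau\to0$.
\end{proof}

\begin{prop}\label{prop-induction}
Assume $(*)$. Suppose that for each stratum $V$ of $(X,B)$, including $X$, at least one of $M|_V$ and $P|_V$ is PQC. Then $P$ is PQC.
\end{prop}
\begin{proof}
We use induction on $\dim X$, the case of a point being trivial. We may assume that $M\equiv\sum r_jM_j$, where $r_j>0$ and the $M_j$ are pseudo-effective and Cartier. Choose $c>0$ so small that $\Delta=B-\frac12\rddown B+cN$ has all its coefficients below one. Put
$$
H=K_X+\Delta+M=P+(1+c)N-\tfrac12\rddown B.
$$

Let $U$ be the span of the $M_j$ and the components of $\Delta$. As $P\in K_X+U$, we have $U(P)\subseteq U$. We claim that $H+\xi\in\cA(X)$ for all small $\xi\in U$. By convexity, it is enough to check small multiples, of either sign, of the generators of $U$. For the components of $\Delta$ this is clear. The classes $M\pm r_jM_j$ are pseudo-effective and $(X,\Delta)$ is klt, so Lemma \ref{lem-lct} gives
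$$
H\pm tr_jM_j=\big(K_X+\Delta+t(M\pm r_jM_j)\big)+(1-t)M\in\cA(X)
$$
for small $t>0$. This proves the claim.

Choose small $\xi_1,\dots,\xi_m\in U(P)$ whose convex hull is a neighbourhood of $0$ in $U(P)$. Lemma \ref{lem-trivial} applies to each $H+\xi_i$, and we fix one $\alpha$ which works for all of them.

\emph{Case 1: every $H+\xi_i+\alpha P$ is pseudo-effective.}
Then $(1+\alpha)P+(1+c)N+\xi$ is pseudo-effective for all small $\xi\in U(P)$. So $P$ is PQC by Proposition \ref{prop-main}.

\emph{Case 2: some $H+\xi_i+\alpha P$ is not pseudo-effective.}
This remains so after adding a small ample divisor. By (M1) and Lemma \ref{lem-trivial}, there is a $P$-trivial MMP $X\bir Y$ which ends with a $P$-trivial Mori fibre space $g\colon Y\to Z$. All its rays are trivial for $U(P)$. So a contracted curve $\Gamma$ through a general point of $Y$ satisfies
$$
0>H_Y\cdot\Gamma\geq-\tfrac12\rddown{B_Y}\cdot\Gamma.
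$$
Hence some component $S$ of $\rddown B$ is not contracted and dominates $Z$. By Lemma \ref{lem-restrict} and induction, $P|_S$ is PQC.

Let $\xi\in U(P)$ be small. Then $\xi|_S\in U(P|_S)$, so $(P+\xi)|_S$ is pseudo-effective by Lemma \ref{lem-pqc}. On a common resolution $W$ of $X$ and $Y$, the pull-back of $P+\xi$ is numerically the pull-back of an $\R$-Cartier divisor $D$ on $Z$. Since $S_W\to Z$ is surjective, $D$ is pseudo-effective. So $P+\xi$ is pseudo-effective, and $P$ is PQC by Lemma \ref{lem-pqc}.
\end{proof}

\begin{thm}\label{thm-logeff}
Let $(X,B+M)$ be a projective lc g-pair such that $K_X+B+M$ birationally has a Zariski decomposition. Suppose that on some log resolution the nef part $M'$ is PQC on every stratum. Then $(X,B+M)$ has a minimal model.
\end{thm}
\begin{proof}
A stratum of a higher log resolution maps onto a stratum of a lower one, so the assumption on $M'$ persists. We may thus choose $f\colon X'\to X$ such that
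$$
K_{X'}+B'+M'=f^*(K_X+B+M)=P+N_0,
$$
where $P$ is nef, $N_0$ is the negative part, and $\Supp B'\cup\Supp N_0$ is snc.

Write $B'-N_0=B_1-N_1$, where $B_1,N_1\geq0$ have no common component. Each component of $N_1$ lies in $N_0$ or is $f$-exceptional. By (Z3) and Lemma \ref{lem-rigid}, $N_1=N_\sigma(P+N_1)$. So $(*)$ holds for $K_{X'}+B_1+M'=P+N_1$.

The strata of $(X',B_1)$ are strata of $(X',B')$. By Proposition \ref{prop-induction}, $P$ is PQC. Then so is $P+N_0$, and Theorem \ref{thm-eff} applies.
\end{proof}

The assumption on the proper strata cannot be omitted.

\begin{thm}\label{thm-bigM}
For each $d\geq4$ there is a projective log smooth lc g-pair of dimension $d$ with big nef part, whose log canonical divisor has nef positive part, and which has no minimal model.
\end{thm}
\begin{proof}
Start from Example \ref{exa-threefold} and apply the construction \eqref{eq-bundle} $d-3$ times, each time with nef part $\zeta+\pi^*M$. We obtain a tower of $\PP^1$-bundles $\pi\colon\widehat X\to X$ and a log smooth lc g-pair on $\widehat X$ with big nef part. Its log canonical divisor is $\widehat L\equiv\pi^*P+\frac14\pi^*F$. For $t>0$, the pull-back of $Q-tR$ to the prime divisor $\pi^*F$ is not pseudo-effective. So $N_\sigma(\widehat L)=\frac14\pi^*F$, as in Example \ref{exa-threefold}.

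Suppose that $Y$ is a minimal model, with common resolution $p\colon W\to\widehat X$, $q\colon W\to Y$. By (Z2) and (Z3), $p^*\pi^*P$ is numerically a pull-back from $Y$, and $p^*\pi^*F$ is $q$-exceptional. By the negativity lemma, $p^*\pi^*F$ is negative on some $q$-contracted curve. Its image in $X$ is a curve $\Gamma$ with $P\cdot\Gamma=0$ and $F\cdot\Gamma<0$.

Thus $\Gamma$ is a $Q$-trivial curve on $F\simeq T$ with $R\cdot\Gamma>0$. By Lemma \ref{lem-surface}(1), it is a component of $\Delta$. But $R$ has non-positive degree on every component of $\Delta$, a contradiction.
\end{proof}

\end{document}
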